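\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\epsilon_*}

\begin{document}

\title[Odd functions and modified majority rules]{Uniqueness for modified
majority rules by contraction of odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dias and Friedli on the chains with
complete connections of Berger, Hoffman and Sidoravicius. All the uniqueness
statements follow from one contraction argument for odd functions, which
needs no probabilistic estimate on the environment. The argument also gives
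uniqueness at the critical exponent, and for every majority rule that is
Lipschitz at the origin, however slowly the variation decays.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(Z_t)_{t\in\bZ}$ take values in a finite alphabet. It is a
\emph{chain with complete connections} specified by the $g$-function $g$ if,
for every $t$ and every symbol $z$,
\[
P(Z_t=z\mid Z_{t-1},Z_{t-2},\dots)=g(z\mid Z_{t-1},Z_{t-2},\dots)
\quad\text{a.s.}
\]
One calls $g$ \emph{regular} when it is positive and continuous. A regular $g$
specifies at least one stationary process, and the question is whether it can
specify several.

The classical criteria involve the variation $\mathrm{var}_j(g)$, the largest
change in $g$ caused by modifying symbols more than $j$ steps back. Uniqueness
holds if the variations are summable (Doeblin and Fortet \cite{DoFo}), or even
square summable (Johansson and \"Oberg \cite{JO}). The first regular example
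without uniqueness is due to Bramson and Kalikow \cite{BK}. Berger, Hoffman
and Sidoravicius \cite{BHS} then found, for each $p>2$, an example with
variations in $\ell^p$. In both, the present is biased towards the majority of
a large sample of the past.

Friedli \cite{F} studied the effect of smoothing the majority rule in the
Bramson--Kalikow model, and Dias and Friedli \cite{DF} did so for the model of
\cite{BHS}, which we call the BHS model. They obtained three theorems: a
threshold between uniqueness and non-uniqueness for discontinuous rules, and
two uniqueness theorems for Lipschitz rules. Their uniqueness proofs start
from a multiscale analysis of a random environment. Each then needs its own
argument: Stirling's formula for the first, the central limit theorem over two
scales for the second, and large deviations together with two nested couplings
for the third.

In this paper we prove the three theorems, in a slightly stronger form, by a
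shorter route. The three uniqueness arguments are replaced by a single one,
which does not use the multiscale analysis. For non-uniqueness we keep the
strategy of \cite{BHS}, with shorter estimates. The precise statements are at
the end of Section~\ref{sec:model}. The only result we quote, beyond textbook
probability, is Kac's formula for mean return times.

Among related works, \cite{GT} studies attractive chains in general, and
\cite{BCJO} proves uniqueness for some variations of order $j^{-1/2}$.

\subsection{Models considered}

We keep the notation of \cite{DF}. A symbol is a pair
$Z_t=(X_t,\omega_t)\in\{\pm1\}\times\{0,1\}$, and
\begin{equation}\label{eq:g}
g\bigl((\pm1,\omega_t)\mid (x_s,\omega_s)_{s<t}\bigr)
=\tfrac14\bigl(1\pm\psi_t^\omega(x)\bigr).
\end{equation}
The bias $\psi^\omega_t(x)$, defined in Section~\ref{sec:model}, is a
shift-covariant function of $(\omega_s)_{s\le t}$ and $(x_s)_{s<t}$, odd and
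non-decreasing in $x$. Under any process specified by $g$, the
\emph{environment} $\omega$ is therefore a sequence of independent fair bits.
Its law is denoted by $Q$.

\subsection{Following odd functions into the past}

In a fixed environment, $X_t$ is either a fair sign or has bias
$h\varphi(\xi)$. Here $h$ is a small number, $\varphi$ is the majority rule,
and $\xi$ is the average of $X$ over a finite set in the past. The signs in
that set are in turn governed by an earlier average $\xi'$, and so on.
Uniqueness amounts to showing that $\varphi(\xi)$ has mean zero.

For linear $\varphi$ this follows from a recursion for the means of the
averages, as observed in \cite[Section~5]{DF}. For other rules the means alone
satisfy no closed recursion, so we consider all odd functions at once. If $f$
is odd, then $F(y)=E[f(\xi)\mid\xi'=y]$ is odd too. The map $f\mapsto F$
contracts the norm $\sup|f(z)/z|$ when $\varphi$ is Lipschitz at the origin,
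and it contracts the norm $\sup|f|$ when the biases are weak. Iterating
gives $E[f(\xi)]=0$ for every odd $f$.

\section{The BHS model}\label{sec:model}

Fix $\eps\in(0,1)$ and an integer $k_*\ge1$, which need not be large. Put
\[
\ell_k=\lceil(1+\eps)^k\rceil,\qquad \beta_k=2^{\ell_k},\qquad
\nu_k=\beta_k/\beta_{k-1},\qquad m_k=\lfloor\nu_k^{1-\eps}\rfloor .
\]
For $k\ge k_*$, call $t$ a \emph{$k$-mark} if
$(\omega_{t-\ell_k+1},\dots,\omega_t)=(1,\dots,1,0)$. This has probability
$1/\beta_k$. If $a<a'$ are consecutive $k$-marks, the integer interval
$[a,a')$ is a \emph{$k$-block}, or a block of \emph{scale} $k$. We write
$B^k(t)$ for the $k$-block containing $t$, and $a^k(t)$ for its first point.
Almost surely all blocks are finite, and we only work with such environments.

For $k>k_*$, every $k$-mark is a $(k-1)$-mark, so a $k$-block $B$ is a union
of $(k-1)$-blocks. Its \emph{beginning} $\cC(B)$ is the union of the first
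$m_k$ of them, or all of $B$ if there are fewer. The beginning of a
$k_*$-block $B=[a,a')$ is $\{t\in B: t-a\le\beta_{k_*}^{1+\eps}\}$.

\subsection{Active points and the bias}

A time $t$ is \emph{$k$-active} if
\[
t\in\cC(B^j(t))\quad\text{and}\quad t-a^j(t)<\beta_{j+1}
\qquad\text{for all }k_*\le j\le k .
\]
We call the second condition the \emph{cutoff}. The set of $k$-active points
of a $k$-block $B$ is denoted by $\cA(B)$. It is contained in $\cC(B)$ and
contains the first point of $B$. Define
\[
\xi_B(x)=\frac1{|\cA(B)|}\sum_{s\in\cA(B)}x_s .
\]

Let $\varphi:[-1,1]\to[-1,1]$ be odd and non-decreasing, and let
$(h_k)_{k>k_*}$ be a non-increasing sequence in $(0,1)$ tending to $0$. With
$k_t$ the least $k\ge k_*$ such that $t$ is not $k$-active, set
\begin{equation}\label{eq:psi}
\psi_t^\omega(x)=
\begin{cases}
h_{k_t}\,\varphi\bigl(\xi_{B^{k_t}(t)}(x)\bigr)
 &\text{if }k_*<k_t<\infty\text{ and }t-a^{k_t}(t)<\beta_{k_t+1},\\
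0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $t$ passes the cutoff at scale $k_t$, so it must lie beyond
$\cC(B^{k_t}(t))$. The average is thus taken over finitely many times before
$t$. Whether a time is $k$-active depends only on the environment up to that
time, so \eqref{eq:g} defines a $g$-function. (If a past contains no $k$-mark,
read $a^k(t)=-\infty$.) It is regular: $|\psi_t^\omega|\le h_{k_t}$, and the
event $\{k_t=k\}$ and the value of $\psi_t^\omega$ on it depend on a bounded
number of symbols for each $k$.

\subsection{The threshold for discontinuous rules}

The pure majority rule is $\varphi(z)=\operatorname{sign}z$. The first theorem
applies to it, and to any other rule with a jump at the origin.

\begin{teo}\label{teo:threshold}
Let $h_k=\beta_{k-1}^{-\alpha}$, with $\alpha>0$.
\begin{enumerate}
\item If $\alpha<\frac{1-\eps}2$ and $\varphi$ is discontinuous at $0$, then
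$g$ specifies two distinct stationary processes.
\item If $\alpha\ge\frac{1-\eps}2$, then $g$ specifies exactly one stationary
process, whatever $\varphi$ is.
\end{enumerate}
\end{teo}

This contains \cite[Theorem~1]{DF}, whose first item goes back to \cite{BHS}.
The critical case $\alpha=\frac{1-\eps}2$ was left open in \cite{DF}.

\subsection{Uniqueness for rules that are Lipschitz at the origin}

\begin{teo}\label{teo:lip}
If $\limsup_{z\to0^+}\varphi(z)/z<\infty$, then for every sequence
$h_k\searrow0$, $g$ specifies exactly one stationary process.
\end{teo}

This contains both \cite[Theorem~2]{DF}, which requires
$h_k=\beta_{k-1}^{-\alpha}$, and \cite[Theorem~3]{DF}, which requires
$\varphi$ to be Lipschitz on a whole neighborhood of $0$.

\medskip
Section~\ref{sec:env} contains what we need about blocks, and
Section~\ref{sec:proofs} proves the theorems. A standard uniqueness criterion
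is proved in the appendix.

\section{The environment and its blocks}\label{sec:env}

\subsection{Two deterministic facts}

The first lemma is a version of property P1 of \cite{DF} that takes the cutoff
into account.

\begin{lem}\label{lem:parent}
Let $B$ be a $k$-block, and suppose that $\psi_t^\omega\not\equiv0$ for some
$t\in\cA(B)$. Then there is a block $B'$ of scale $j>k$ such that $\cA(B')$
lies to the left of $B$ and, for each $t\in\cA(B)$,
\[
\psi_t^\omega\equiv0\qquad\text{or}\qquad
\psi_t^\omega=h_j\,\varphi(\xi_{B'}).
\]
\end{lem}

\begin{proof}
For $i>k$, let $B^i$ be the $i$-block containing $B$. Its beginning is an
initial segment made of $(i-1)$-blocks, so it either contains $B$ or lies to
the left of $B$. If $t\in\cA(B)$ and $\psi_t^\omega\not\equiv0$, then $k_t>k$,
$t\notin\cC(B^{k_t})$, and $t\in\cC(B^i)$ for $k<i<k_t$. Hence $k_t$ is the
least $j>k$ with $B\not\subset\cC(B^j)$. This $j$ does not depend on $t$, and
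we take $B'=B^j$.
\end{proof}

\begin{lem}\label{lem:upper}
Every $k$-block $B$ satisfies $|\cA(B)|\le\beta_{k_*+1}\,\beta_k^{1-\eps}$.
\end{lem}

\begin{proof}
By the cutoff, a $k_*$-block has at most $\beta_{k_*+1}$ active points. For
$k>k_*$, the active points of a $k$-block are among those of its first $m_k$
$(k-1)$-blocks. Since $m_k\le(\beta_k/\beta_{k-1})^{1-\eps}$, the bound follows
by induction.
\end{proof}

\begin{rem}
The upper bound in \cite[Definition~3]{DF} carries an extra factor
$\beta_{k-1}^{2\eps}$. This is of the order of a positive power of $\beta_k$,
so it matters for $\alpha$ just above $\frac{1-\eps}2$. Its absence from
Lemma~\ref{lem:upper} is what lets us reach the threshold.
\end{rem}

\subsection{The blocks containing the origin}

The next proposition is needed only for non-uniqueness. It is proved by
induction on the scale, as in \cite[Section~3]{BHS}. We start the induction at
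a large scale with the trivial bound $|\cA(B)|\ge1$, which avoids any condition
on $k_*$.

\begin{prop}\label{prop:env}
There is $c>0$ such that, for $Q$-almost every $\omega$ and all large $k$, the
block $B_k=B^k(0)$ satisfies
\begin{equation}\label{eq:good}
|B_k|\le\beta_{k+1},\qquad 0\notin\cC(B_k),\qquad
|\cA(B_k)|\ge c\,4^{-k}\beta_k^{1-\eps}.
\end{equation}
\end{prop}

\begin{proof}
Put $\delta_k=\nu_k^{-\eps/2}$, $r_k=\delta_k\beta_k\ge1$ and
$p_k=2\delta_k+3/m_k$. Since $\log_2\nu_k\ge\eps(1+\eps)^{k-1}-1$, both
$\delta_k$ and $p_k$ decay doubly exponentially. Choose $k_0\ge k_*$ such that
$p_k\le\frac14$ for all $k>k_0$. As $m_j\ge\frac12\nu_j^{1-\eps}$, there is
$c>0$ such that
\[
n_k:=\prod_{k_0<j\le k}\frac{m_j}2\ \ge\ c\,4^{-k}\beta_k^{1-\eps}
\qquad(k\ge k_0).
\]
Call a $k$-block $B$ \emph{poor} if $|\cA(B)|<n_k$, and \emph{bad} if it is
poor or $|\cC(B)|>r_k$. Since $n_{k_0}=1$, no $k_0$-block is poor.

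We claim that, for $k>k_0$ and given that $a$ is a $k$-mark, the $k$-block $B$
starting at $a$ is bad with probability at most $p_k$. A mark carries the
symbol $0$, so all later marks are determined by the symbols that follow it.
The first $m_k$ $(k-1)$-blocks $b_1,\dots,b_{m_k}$ from $a$ on are therefore
i.i.d.\ up to translation, each distributed as a block starting at a given
$(k-1)$-mark. By induction, each is poor with probability at most $\frac14$.
Kac's formula \cite{Kac} states that, for a stationary ergodic sequence, the
mean return time to an event of probability $q>0$ is $1/q$. So each $b_i$ has
mean length $\beta_{k-1}$. Consider three events.
\begin{itemize}
\item The $b_i$ have total length greater than $r_k$. By Markov's inequality,
this has probability at most $m_k\beta_{k-1}/r_k\le\delta_k$.
\item There is a $k$-mark in $(a,a+r_k]$. This has probability at most
$r_k/\beta_k=\delta_k$.
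\item At least half of the $b_i$ are poor. By Chebyshev's inequality, this has
probability at most $\frac3{16}m_k/(m_k/4)^2=3/m_k$.
\end{itemize}
If none occurs, then $\cC(B)=\bigcup_ib_i$ has length at most
$r_k\le\beta_{k+1}$, and the cutoff at scale $k$ removes nothing from it. Hence
$|\cA(B)|=\sum_i|\cA(b_i)|\ge\frac12m_kn_{k-1}=n_k$. This proves the claim.

Now let $L_k=k\ell_k\beta_k$, and consider three further events.
\begin{itemize}
\item One of $(-L_k,0]$ and $(0,L_k]$ contains no $k$-mark. Each consists of
$k\beta_k$ disjoint windows of length $\ell_k$, so this has probability at most
$2(1-1/\beta_k)^{k\beta_k}\le2e^{-k}$.
\item A bad $k$-block starts in $(-L_k,0]$. By the claim, this has probability
at most $L_kp_k/\beta_k=k\ell_kp_k$.
\item There is a $k$-mark in $(-r_k,0]$. This has probability at most
$\lceil r_k\rceil/\beta_k\le2\delta_k$.
\end{itemize}
These bounds are summable, so almost surely none of the events occurs for
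large $k$. Then $|B_k|\le2L_k\le\beta_{k+1}$, the block $B_k$ is not bad, and
$a^k(0)\le-r_k$. This gives \eqref{eq:good}.
\end{proof}

\section{Proofs of Theorems \ref{teo:threshold} and \ref{teo:lip}}
\label{sec:proofs}

\subsection{The processes $X^+$ and $X^-$}

Let $(U_t)_{t\in\bZ}$ be i.i.d., uniform on $[-1,1]$ and independent of
$\omega$. We write $\bP$ for the joint law, and $P_\omega$, $E_\omega$ when
$\omega$ is fixed. Given $s\in\bZ$ and $\eta\in\{\pm1\}^\bZ$, let $X^{s,\eta}$
agree with $\eta$ before time $s$ and obey, for $t\ge s$, the rule
\begin{equation}\label{eq:rule}
X_t=\begin{cases}+1&\text{if }U_t\le\psi_t^\omega(X),\\
-1&\text{otherwise.}\end{cases}
\end{equation}
The constant boundary conditions give $X^{s,+}$ and $X^{s,-}$. The following
facts are standard for attractive chains (see \cite{H,GT} and
\cite[Appendix~B]{DF}), and are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:crit}
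The limits $X^\pm=\lim_{s\to-\infty}X^{s,\pm}$ exist and obey \eqref{eq:rule}
at all times, and $X_t^\pm$ is a function of $(\omega_r,U_r)_{r\le t}$. The
processes $Z^\pm=(X^\pm,\omega)$ are stationary and specified by $g$. Under
$P_\omega$, $X^-$ has the law of $-X^+$. Finally, if $\bE X_0^+=0$, then
$X^+=X^-$ almost surely, and every process specified by $g$ has the law of
$Z^+$.
\end{lem}

\subsection{Non-uniqueness}

\begin{prop}\label{prop:non}
Under the hypotheses of Theorem~\ref{teo:threshold}(1), for $Q$-almost every
$\omega$ there is a block $B$ with $P_\omega(\xi_B(X^+)>0)\ge\frac23$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{teo:threshold}(1)]
If $\bE X_0^+=0$, then by Lemma~\ref{lem:crit} the law of $X^+$ under
$P_\omega$ is symmetric for almost every $\omega$. This contradicts
Proposition~\ref{prop:non}. Hence $\bE X_0^+=-\bE X_0^-\ne0$, and $Z^+$ and
$Z^-$ have different laws.
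\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:uni}
Assume one of the following:
\begin{itemize}
\item[(a)] there is $\lambda>0$ such that $|\varphi(z)|\le\lambda|z|$ for all
$z\in[-1,1]$;
\item[(b)] $\sup_kh_{k+1}^2\beta_k^{1-\eps}<\infty$.
\end{itemize}
Then $E_\omega X_t^+=0$ for every $t$ and every environment with finite
blocks.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{teo:threshold}(2) and \ref{teo:lip}]
If $h_{k+1}=\beta_k^{-\alpha}$ with $\alpha\ge\frac{1-\eps}2$, then (b) holds.
The hypothesis of Theorem~\ref{teo:lip} implies (a), because $\varphi$ is odd
and bounded. In both cases $\bE X_0^+=0$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:non} and \ref{prop:uni}}

\begin{proof}[Proof of Proposition~\ref{prop:non}]
As in \cite{BHS}, we pass a sign down the scales using Chebyshev's inequality.
Let $\kappa=\varphi(0^+)>0$, and fix $\omega$ as in
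Proposition~\ref{prop:env}. For large $k$,
\[
e_k:=\frac1{\kappa^2h_{k+1}^2|\cA(B_k)|}
\le\frac{4^k}{c\,\kappa^2}\,\beta_k^{2\alpha-(1-\eps)},
\]
which is summable. Choose $K$ such that \eqref{eq:good} holds for all $k\ge K$
and $\sum_{k\ge K}e_k\le\frac13$.

Let $k\ge K$. Since $0\notin\cC(B_{k+1})$, the beginning of $B_{k+1}$ lies to
the left of $B_k$. So each $t\in\cA(B_k)$ has $k_t=k+1$. As
$|B_{k+1}|\le\beta_{k+2}$, its bias is
$\psi_t^\omega=h_{k+1}\varphi(\xi_{B_{k+1}})$.

Take $M\ge K$ and $s=\min B_M$, and write $\xi_k=\xi_{B_k}(X^{s,+})$. Then
$\xi_{M+1}=1$. For $K\le k\le M$, given $\xi_{k+1}=y>0$, the variable $\xi_k$
is an average of $|\cA(B_k)|$ independent signs with mean
$h_{k+1}\varphi(y)\ge\kappa h_{k+1}$. Therefore
\[
P_\omega(\xi_K\le0)\le\sum_{k=K}^MP_\omega(\xi_k\le0<\xi_{k+1})
\le\sum_{k=K}^Me_k\le\tfrac13 .
\]
When $M\to\infty$ we have $s\to-\infty$, and the result follows with $B=B_K$.
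\end{proof}

The contraction behind Proposition~\ref{prop:uni} comes from an elementary
lemma. Its second item is the usual Hellinger bound on total variation, a
familiar tool for $g$-measures (see for instance \cite{BCJO}).

\begin{lem}\label{lem:odd}
Let $|u|<1$, let $Y_1,\dots,Y_n$ be independent signs with means
$u_i\in\{0,u\}$, and let $\bar Y$ be their average. Let $f$ be an odd function
on $[-1,1]$.
\begin{itemize}
\item[(a)] If $|f(z)|\le|z|$ for all $z$, then $|Ef(\bar Y)|\le|u|$.
\item[(b)] If $|f(z)|\le1$ for all $z$, then
$|Ef(\bar Y)|\le\sqrt{1-(1-u^2)^n}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By symmetry, assume $u\ge0$. Let $p(z)=P(\bar Y=z)$. We first check that
$p(z)\ge p(-z)$ for $z>0$. Generate $Y_i$ by freezing it to $+1$ with
probability $u_i$, and tossing a fair coin otherwise. If $r$ signs are frozen,
then $n\bar Y=r+W$, where $W$ is a sum of $n-r$ fair signs. Now
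$P(W=nz-r)\ge P(W=-nz-r)$, because the two values differ by an even integer
whenever $nz\in\bZ$, and the first is at least as close to $0$. Averaging over
$r$ gives $p(z)\ge p(-z)$. Consequently
\[
|Ef(\bar Y)|=\Bigl|\sum_{z>0}f(z)\bigl(p(z)-p(-z)\bigr)\Bigr|
\le\sum_{z>0}z\bigl(p(z)-p(-z)\bigr)=E\bar Y\le u .
\]

(b) Let $\pi$ be the law of $(Y_1,\dots,Y_n)$, and let
\[
\rho=\sum_y\sqrt{\pi(y)\pi(-y)}=\prod_i\sqrt{1-u_i^2}\ge(1-u^2)^{n/2}.
\]
Since $f$ is odd, $|Ef(\bar Y)|\le\frac12\sum_y|\pi(y)-\pi(-y)|$. Factor each
term as a difference of squares. By Cauchy--Schwarz, the right side is at most
$\frac12\sqrt{(2-2\rho)(2+2\rho)}=\sqrt{1-\rho^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uni}]
Fix $\omega$, and evaluate all averages at $X^+$. Let $w(z)=|z|$ in case (a)
and $w(z)=1$ in case (b). For $k\ge k_*$, define
\[
d_k=\sup\bigl\{|E_\omega f(\xi_B)|:\ B\text{ a block of scale}\ge k,\
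f\text{ odd},\ |f|\le w\bigr\}\le1 .
\]

Take such a pair $B,f$, and let $i\ge k$ be the scale of $B$. If
$\psi_t^\omega\equiv0$ for all $t\in\cA(B)$, then $\xi_B$ is symmetric and
$E_\omega f(\xi_B)=0$. Otherwise let $B'$, of scale $j\ge i+1$, be given by
Lemma~\ref{lem:parent}. The variable $\xi_{B'}$ depends only on the $U_s$ with
$s<\min B$. So, given $\xi_{B'}=y$, the $n=|\cA(B)|$ signs
$(X_t^+)_{t\in\cA(B)}$ are independent, with means $0$ or $u=h_j\varphi(y)$.
The set of those with mean $u$ is determined by $\omega$. For each
$y\in[-1,1]$, let $F(y)$ be the expectation of $f$ at the average of such
signs. Then
\[
E_\omega f(\xi_B)=E_\omega F(\xi_{B'}),
\]
and $F$ is odd because $f$ and $\varphi$ are.

In case (a), Lemma~\ref{lem:odd}(a) gives
$|F(y)|\le h_j|\varphi(y)|\le\lambda h_{k+1}|y|$.

In case (b), Lemma~\ref{lem:upper} gives
$nu^2\le\beta_{k_*+1}\beta_i^{1-\eps}h_{i+1}^2\le C$ for a constant $C$. Hence
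\[
(1-u^2)^n\ge e^{-nu^2/(1-u^2)}\ge e^{-C/(1-h_{k_*+1}^2)},
\]
and Lemma~\ref{lem:odd}(b) gives $|F|\le\theta$ for a constant
$\theta\in(0,1)$.

In both cases $|F|\le\theta_kw$, with $\theta_k=\lambda h_{k+1}$ or
$\theta_k=\theta$. Since $B'$ has scale at least $k+1$, we conclude that
\begin{equation}\label{eq:contract}
d_k\le\theta_k\,d_{k+1}.
\end{equation}
As $\limsup_k\theta_k<1$ and $d_k\le1$, iterating gives $d_k=0$ for all $k$.
The function $\varphi$ is odd and $|\varphi|$ is bounded by a multiple of $w$,
so $E_\omega\varphi(\xi_B)=0$ for every block $B$. By \eqref{eq:rule} and
\eqref{eq:psi}, $E_\omega X_t^+=E_\omega\psi_t^\omega(X^+)=0$.
\end{proof}

\section{Concluding remarks}

Dias and Friedli close their paper with a mean field heuristic, in which each
average is replaced by its expectation and the dynamics becomes the iteration
of the maps $z\mapsto h_k\varphi(z)$. Inequality \eqref{eq:contract}, with
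$\theta_k=\lambda h_{k+1}$, is a rigorous counterpart of that picture. It
shows that fluctuations cannot spoil the contraction as long as the graph of
$\varphi$ stays below a line through the origin for $z>0$.

Neither the law of the environment nor the sizes of the blocks enter case (a)
of Proposition~\ref{prop:uni}. The proof of Theorem~\ref{teo:lip} thus rests
only on Lemmas~\ref{lem:parent}, \ref{lem:crit} and \ref{lem:odd}(a).

\appendix

\section{The uniqueness criterion}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Since $\psi_t^\omega$ is non-decreasing, induction on $t$ gives
\begin{equation}\label{eq:sandwich}
X^{s,-}\le X^{s,\eta}\le X^{s,+}\qquad\text{for all }\eta .
\end{equation}
For $s'<s$, the process $X^{s',\pm}$ is itself of the form $X^{s,\eta}$. So
$X^{s,+}$ decreases and $X^{s,-}$ increases as $s\to-\infty$. The limits exist
and satisfy $X^{s,-}\le X^-\le X^+\le X^{s,+}$. They obey \eqref{eq:rule},
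because each coordinate is eventually constant and $\psi_t^\omega$ involves
finitely many coordinates. By construction, $X_t^\pm$ is a function of
$(\omega_r,U_r)_{r\le t}$, the same for every $t$. Hence $Z^\pm$ are stationary
and specified by $g$. Since $\psi_t^\omega$ is odd, replacing $U$ by $-U$
almost surely turns $X^+$ into $-X^-$.

Suppose that $\bE X_0^+=0$. Then $\bE(X_t^+-X_t^-)=0$ for all $t$, so
$X^+=X^-$ almost surely. Let $Z$ be any process specified by $g$, and fix $s$.
The environment of $Z$ has law $Q$. We can therefore choose a random $\eta$
such that $(\eta_t,\omega_t)_{t<s}$ has the law of $(Z_t)_{t<s}$ and is
independent of $(\omega_t)_{t\ge s}$ and $U$. Then $(X^{s,\eta},\omega)$ has
the law of $Z$, since the two processes have the same law before time $s$ and
the same transition probabilities afterwards. Both $X^{s,\eta}$ and $X^+$ lie
between the bounds in \eqref{eq:sandwich}. On a finite set $\Lambda\subset\bZ$,
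the laws of $Z$ and $Z^+$ thus differ in total variation by at most
$\sum_{t\in\Lambda}\bP(X_t^{s,-}\ne X_t^{s,+})$. This tends to $0$ as
$s\to-\infty$.
\end{proof}

\end{document}
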